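\documentclass[twoside,12pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}
{\hfill$\square$\end{trivlist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\mc{{\mathbb{C}}}
\def\mz{{\mathbb{Z}}}
\def\mq{{\mathbb{Q}}}
\def\caa{{\cal A}}
\def\cbb{{\cal B}}
\def\cpp{{\cal P}}
\def\ddd{{\cal D}}
\def\coo{{\cal O}}
\def\coc{^{\mathrm{coc}}}
\def\uu{{\bf u}}
\def\hr{\hat R}
\def\kk{{\mathrm K}}
\def\tu{\widetilde U}
\def\ep{\varepsilon}
\def\im{{\mathrm{im}}}

\begin{document}

\title{Cocommutative elements in quantum orthogonal matrices\\
at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Domokos and Lenagan gave generators and relations for the algebra of
cocommutative elements in the FRT-bialgebra of $O_q(N)$, for transcendental
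$q$. We find the exact range of their theorem. It holds unless $q$ is a
primitive $2m$th root of unity with $1<m<N$ and $m\equiv N \pmod 2$, and it
fails for each of these values. The proof constructs a basis of the
FRT-bialgebra, and also yields one half of Schur--Weyl duality for the quantum
orthogonal group at roots of unity. For the exceptional values we give
generators and relations in the FRT-bialgebra when $m=2$, and in its image in
the dual of Lusztig's quantum group when $m>2$.
\end{abstract}

\section{Introduction}

Faddeev, Reshetikhin and Takhtadzhyan \cite{rtf} attached a graded matrix
bialgebra $\caa(G_q)$ to each classical group $G$. Its cocommutative elements
are the quantum analogues of class functions. The main theorem of Domokos and
Lenagan \cite[Theorem 3.3]{dl} presents the algebra $\caa(G_q)\coc$ by
generators and relations. In the orthogonal and symplectic cases they work over
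$\mc$ with $q$ transcendental, and they suggest that it should be enough for
$q$ not to be a root of unity. Their proof rests on Hayashi's Peter--Weyl
decomposition \cite{h}, which is not available at roots of unity.

The linear and symplectic cases are now understood for every $q$. Donkin
\cite{donkin} studied the conjugation action on quantized coordinate algebras
over any field and for any parameter; this covers the linear case. Oehms
\cite{oehms} found a basis of the symplectic FRT-bialgebra over any ring, and
Hu \cite{hu} used it to prove integral Schur--Weyl duality in type $C$. The
symplectic part of the Domokos--Lenagan theorem follows easily for all $q$
(see Proposition~\ref{prop:symplectic}).

Less is known for $O_q(N)$. For $q=1$, in characteristic different from two,
there are the Schur--Weyl duality of Doty and Hu \cite{dh} and the basis of
Cliff \cite{cliff}. Ogievetsky and Pyatov \cite{op,po} studied the subalgebra
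generated by quantum characteristic coefficients, and relations among them,
using antisymmetrizers which require the relevant $q$-integers to be non-zero.
Bodish and Wu \cite{bw} described the category generated by the quantum
exterior powers for generic $q$ and for $q=1$. The question of Schur--Weyl
duality for arbitrary $q$ goes back to Hayashi and to Lehrer and Zhang (see the
introduction of \cite{hu}), and we know of no earlier answer for $O_q(N)$ at
roots of unity.

In the present paper we call $q$ {\it exceptional} for $N$ if
\begin{center}
$q$ is a primitive $2m$th root of unity, where $1<m<N$ and
$m\equiv N\pmod 2$.
\end{center}
Our main result is that the Domokos--Lenagan presentation of
$\caa(O_q(N))\coc$ is valid {\it if and only if $q$ is not exceptional}
(Theorem~\ref{thm:main} and Corollary~\ref{cor:iff}). This decides the matter
for every $q\in\mc^{\times}$. It also holds in odd characteristic, apart from
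the case of odd $N$ and $q=-1$, which we treat only in characteristic zero.
The main step is Theorem~\ref{thm:basis}. It gives a basis of $\caa(O_q(N))$,
and shows that Lusztig's quantum group, extended by a reflection, maps onto the
commutant of the Birman--Murakami--Wenzl algebra on tensor space.

The failure at exceptional $q$ has two causes. If $m=2$, the orthogonal
FRT-bialgebra coincides with the symplectic one. If $m>2$, a new cocommutative
element appears in degree $m$. In that case Theorem~\ref{thm:exceptional} gives
generators and relations for the cocommutative elements in the image of
$\caa(O_q(N))$ in the dual of Lusztig's quantum group. They form a polynomial
ring over the algebra belonging to $O(m)$. For these finitely many $q$ we do
not know whether the FRT-bialgebra maps injectively onto that image.

The maps indexed by paths in Section~\ref{sec:basis} adapt the light leaves of
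Libedinsky and the light ladders of Elias \cite{elias}; see also \cite{ast}.
Filtering the coalgebra by products of exterior powers is familiar from
\cite{oehms,cliff}. Here a dimension count takes the place of a straightening
law.

\section{The FRT-bialgebra and the quantum exterior algebra}\label{sec:frt}

Let $k$ be an algebraically closed field of characteristic different from two,
and let $q\in k^{\times}$, with a fixed square root. Let $N\geq3$,
$l=\lfloor N/2\rfloor$, $z=q-q^{-1}$, and
$[c]=q^{c-1}+q^{c-3}+\dots+q^{1-c}$. The case of odd $N$ and $q=-1$ is
considered only in characteristic zero, and is postponed to Appendix B.
Elsewhere we assume $q\neq-1$ when $N$ is odd. If $q^j=-1$ with $j>0$, then $q$
has order $2m$, where $j/m$ is an odd integer. So for non-exceptional $q$ we
have
\begin{equation}\label{eq:regular}
1+q^j\neq0\quad\mbox{whenever }|j|\leq N-2\mbox{ and }j\equiv N\pmod 2 .
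\end{equation}

Let $V$ have basis $e_1,\dots,e_N$, and put $i'=N+1-i$. Give $e_i$ the weight
$\ep_i\in\mz^l$, where $\ep_1,\dots,\ep_l$ is the standard orthonormal basis
and $\ep_{i'}=-\ep_i$. Weights and words are ordered lexicographically. Put
$\eta_i=N/2-i$ for $i\leq l$, and $\eta_{i'}=-\eta_i$. Let
$\langle\cdot,\cdot\rangle$ be the bilinear form on $V^{\otimes r}$ for which
the words in the $e_i$ are orthonormal. As in \cite[9.3]{ks}, set
$\omega=\sum_aq^{-\eta_a}e_a\otimes e_{a'}$,
$\kk(x)=\langle\omega,x\rangle\omega$, and
\begin{equation}\label{eq:R}
\hr(e_i\otimes e_j)=q^{(\ep_i,\ep_j)}e_j\otimes e_i
+z\delta_{i<j}\,e_i\otimes e_j
-z\delta_{i,j'}\sum_{a<j}q^{-\eta_a-\eta_i}e_a\otimes e_{a'} .
\end{equation}
The bialgebra $\caa=\caa(O_q(N))$ has generators $u^i_j$ of degree one and
relations
\[\hr\uu_1\uu_2=\uu_1\uu_2\hr,\qquad \kk\uu_1\uu_2=\uu_1\uu_2\kk .\]
For $q\neq\pm1$ the second set follows from the first, because
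$\hr-\hr^{-1}=z(1-\kk)$.

The dual $S_r$ of the coalgebra $\caa_r$ is the commutant in
${\rm End}(V^{\otimes r})$ of the shifts $\hr_i,\kk_i$, which give the action
of the Birman--Murakami--Wenzl algebra. We identify $\caa_r$-comodules with
$S_r$-modules. An element $f\in\caa_r$ is cocommutative exactly when
$f(ss')=f(s's)$ for all $s,s'\in S_r$. We write $C(X)$ for the coefficient
space of a comodule $X$. The line $k\omega$ is a subcomodule, and its
coefficient is a central group-like element $\ddd$ of degree two. We write
$X\ddd^j$ for $X\otimes(k\omega)^{\otimes j}$. Since $\hr$ and $\kk$ are
symmetric, $S_r$ is closed under the transposition $s\mapsto s^T$. Dually,
$u^i_j\mapsto u^j_i$ is an algebra automorphism of $\caa$ fixing $\ddd$.

For even $N$ let $\chi$ interchange $e_l$ and $e_{l'}$ and fix the other $e_i$;
for odd $N$ put $\chi=1$. Let $H$ be the group generated by $\chi$ and the
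invertible diagonal matrices $(h_i)$ for which $h_ih_{i'}$ is independent of
$i$. For $h\in H$ we have $h^{\otimes r}\in S_r$, so elements of $\caa$
restrict to functions on $H$. The operators $h^{\otimes r}$ have the same span
as the $1_\nu$ and $\chi1_\nu$, where $1_\nu$ is the projection onto the weight
space $\nu$. The restriction of $\ddd$ is the similitude factor $\delta$.
Denote by $\sigma_c(h)$ the $c$th elementary symmetric function of the
eigenvalues of $h$. These eigenvalues are permuted by $x\mapsto\delta/x$, so
\begin{equation}\label{eq:classical}
\sigma_{N-c}=\sigma_N\sigma_c\delta^{-c},\qquad\sigma_N^2=\delta^N .
\end{equation}

Let $U$ be Lusztig's modified integral form of $U_q({\rm so}_N)$, specialized
to $k$, with parameter $q$ on the long roots and $q^{1/2}$ on the short ones.
It acts on $V$ as in \cite[8.4.1]{ks}; we name the generators so that the
$E_\alpha$ raise weights. The element $\chi$ normalizes this action, inducing
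the diagram automorphism when $N$ is even. Let $\tu$ be $U$ extended by $\chi$,
and let $\bar S_r\subseteq S_r$ be its image on $V^{\otimes r}$. The algebra
$\bar S_r$ is also closed under transposition, since the transpose of
$E_\alpha^{(a)}1_\nu$ is a non-zero multiple of $1_\nu F_\alpha^{(a)}$. Write
$W(\lambda)$ for the Weyl module with highest weight $\lambda$; thus
$V=W(\ep_1)$. We use three facts from \cite{lu}, valid over any field.
\begin{itemize}
\item[(U1)] $U$ is spanned by the products $yx1_\nu$, where $x$ and $y$ are
monomials in the divided powers of the $E_\alpha$ and of the $F_\alpha$
respectively (Chapter 23).
\item[(U2)] For each simple root $\alpha$ there is an invertible
$T_\alpha\in\bar S_r$, given by a universal formula in the divided powers of
$E_\alpha$ and $F_\alpha$, with
$T_\alpha1_\nu T_\alpha^{-1}=1_{s_\alpha\nu}$ (Chapter 5).
\item[(U3)] In $W(\lambda_1)\otimes\dots\otimes W(\lambda_s)$ the product of
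the highest weight vectors generates a copy of
$W(\lambda_1+\dots+\lambda_s)$ (27.1.7 and 27.3.2).
\end{itemize}

We next specialize the quantum exterior algebra. Replace $q$ for a moment by an
indeterminate $t$. The relations of the exterior algebra form the image of
$\hr+t^{-1}$, which has the basis
\[e_i\otimes e_i\ \ (i\neq i'),\qquad
(\hr+t^{-1})(e_i\otimes e_j)\ \ (i<j),\qquad
\frac{\hr+t^{-1}}{1+t^{-1}}(e_i\otimes e_i)\ \ (i=i').\]
These vectors have coefficients in $\mz[t^{\pm1/2}]$. Their largest words are
the $e_j\otimes e_i$ with $j\geq i$, and occur with unit coefficients. So the
$\mz[t^{\pm1/2}]$-algebra with these relations is spanned by the strictly
increasing monomials. It is free on them, since they are independent over
$\mq(t^{1/2})$ by \cite[9.3.2, Proposition 15]{ks}.

Let $\Lambda=\bigoplus_c\Lambda^c$ be the specialization to $k$, and let $I_c$
be the kernel of $V^{\otimes c}\to\Lambda^c$. By freeness, $\Lambda^c$ is a
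$\tu$-module, and the trace of $h\in H$ on it is $\sigma_c(h)$. Define
$\rho_c\in\caa_c$ by specializing the expression for the trace of the coaction
on $\Lambda^c$, taken in the monomial basis. It restricts to $\sigma_c$ on $H$,
and it is cocommutative whenever $I_c$ is a subcomodule. If $q^2\neq-1$, then
$I_2=\im(\hr+q^{-1})$, so all the $I_c$ are subcomodules. We put $\rho_0=1$.

Set $\varpi_c=\ep_1+\dots+\ep_{\min(c,N-c)}$. This is the largest weight of
$\Lambda^c$, and it has multiplicity one. The following lemma is proved in
Appendix A.

\begin{lemma}\label{lem:simple}
Suppose that $q$ is not exceptional. For $0\leq c\leq N$, $c\neq N/2$, the
$U$-module $\Lambda^c$ is simple and isomorphic to $W(\varpi_c)$. For $c=N/2$
it is the direct sum of the simple modules $W(\varpi_c)$ and
$W(\chi\varpi_c)$. In all cases $\Lambda^c$ is a simple $\tu$-module.
\end{lemma}

\begin{proposition}\label{prop:antisym}
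Suppose that $q$ is not exceptional. For $0\leq c\leq N$ there is a symmetric
comodule endomorphism $a_c$ of $V^{\otimes c}$ with kernel $I_c$.
\end{proposition}

\begin{proof}
Over $\mq(t^{1/2})$, the symmetric idempotents $a^{(c)}$ with kernel $I_c$
satisfy
\[[c+1]\,a^{(c+1)}=a^{(c)}\bigl(t^c-[c]\,Y_c\bigr)a^{(c)},\qquad
Y_c=\hr_c+\gamma_c\kk_c,\qquad \gamma_c=\frac{t-t^{-1}}{1+t^{N-2c}};\]
see \cite[Section 2.4]{op}, where the formula is attributed to Tuba and Wenzl.
Put $a_c=[c]!\,a^{(c)}$, $b_0=1$, and $b_c=t^c-b_{c-1}Y_c$. Since $a^{(c-1)}$
commutes with $Y_c$ and $a^{(c-1)}a_c=a_c$, induction gives
\begin{equation}\label{eq:recursion}
a_{c+1}=b_c(a_c\otimes1),\qquad b_{c-1}a_c=[c]\,a_c .
\end{equation}
No $q$-integer occurs in a denominator of $b_c$. So by \eqref{eq:regular} we
can specialize $t$ to $q$, and obtain symmetric comodule maps
$a_0,\dots,a_N$ with $a_c(I_c)=0$. By Lemma~\ref{lem:simple}, the kernel of
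$a_c$ is $I_c$ as soon as $a_c\neq0$.

We have $a_0=1$ and $a_1=1$. Suppose that $1\leq c<N$ and $a_c\neq0$. Choose a
non-zero $x\in\im\,a_c\cong\Lambda^c$ whose weight has first coordinate $1$.
Write $x=\sum_jx_j\otimes e_j$. Then $x_j\in\im\,a_{c-1}$, by the transpose of
\eqref{eq:recursion}. No weight of $\Lambda$ has first coordinate $2$, so
$x_N=0$ and $b_c(x\otimes e_1)=0$.

Put $y_j=b_{c-1}(x_j\otimes e_j)$, so that $y_N=0$ and $\sum_jy_j=[c]x$. The
coefficient of $e_i$ in the last factor of $b_c(x\otimes e_i)$ is
$q^cx-\sum_jY_{ji}y_j$, where $Y_{ji}$ is the diagonal entry of
$\hr+\gamma_c\kk$ at $e_j\otimes e_i$. By \eqref{eq:R},
\[Y_{11}=q,\qquad Y_{1N}=z+q^{2-N}(\gamma_c-z),\qquad
Y_{j1}=0,\ \ Y_{jN}=z\quad(1<j<N).\]
Taking $i=1$ gives $y_1=q^{c-1}x$. For $i=N$ the coefficient is therefore
\[\bigl(q^c-z[c]-q^{c+1-N}(\gamma_c-z)\bigr)x
=q^{2-c}\,\frac{1+q^{N-2c-2}}{1+q^{N-2c}}\,x .\]
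Thus $a_{c+1}\neq0$, except possibly when $c+1=N$ and $q^N=-1$.

In the remaining case we redefine $a_N$. Here $q$ has order $2N$, since it is
not exceptional. So $q^2\neq-1$, and $I_N$ is a subcomodule. Its orthogonal
complement is a one-dimensional subcomodule $k\theta$ of $X\otimes V$, where
$X=\im\,a_{N-1}$. As $[N-1]!\neq0$, the map $a_{N-1}$ is a multiple of an
idempotent, so $\langle\cdot,\cdot\rangle$ is non-degenerate on $X$. Hence
$\theta$ is a $U$-invariant vector, and $\langle\theta,\cdot\rangle$ is a
non-zero $U$-invariant functional, of $X\otimes V\cong V\otimes V$. As $V$ is
simple, the invariant vectors and functionals of $V\otimes V$ are the multiples
of $\omega$ and of $\langle\omega,\cdot\rangle$. Now
$\langle\omega,\omega\rangle=1+[N-1]=2$, so
$\langle\theta,\theta\rangle\neq0$. We take for $a_N$ the orthogonal projection
onto $k\theta$.
\end{proof}

For non-exceptional $q$ put $X_c=\im\,a_c=I_c^{\perp}$. This is a comodule
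isomorphic to $\Lambda^c$, with trace $\rho_c$. The rule
$(a_cx,a_cy)=\langle x,a_cy\rangle$ defines a non-degenerate symmetric form on
$X_c$, with $(sx,y)=(x,s^Ty)$ for $s\in S_c$. The braiding, which is a product
of operators $\hr_i$, gives comodule isomorphisms
$X_a\otimes X_b\cong X_b\otimes X_a$. Fix $0\neq v_c\in X_c$ of weight
$\varpi_c$. For even $N$ we have $\chi v_c=v_c$ if $c<N/2$, and
$\chi v_c=-v_c$ if $c>N/2$, as in the classical case.

\begin{lemma}\label{lem:step}
There are injective comodule maps $X_{c+1}\to X_c\otimes V$ $(0\leq c<N)$ and
$X_{c-1}\ddd\to X_c\otimes V$ $(0<c\leq N)$, such that in the image
$\sum_ix_i\otimes e_i$ of $v_{c\pm1}$ some $x_i$ is a non-zero multiple of
$v_c$.
\end{lemma}

\begin{proof}
The first map is the inclusion. For the second, send $x$ to $x\otimes\omega$
and apply the multiplication $\Lambda^{c-1}\otimes V\to\Lambda^c$. This map is
non-zero because $\omega$ is non-degenerate, so it is injective by
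Lemma~\ref{lem:simple}. The image of $v_{c\pm1}$ is killed by all
$E_\alpha^{(a)}$ with $a>0$. By the formula for the coproduct, the same holds
for the non-zero $x_i$ of largest weight. So this $x_i$ is a multiple of $v_c$,
or else $c=N/2$ and it is a multiple of $\chi v_c$. In the latter case
$v_{c\pm1}$ is an eigenvector of $\chi$, so $v_c$ occurs as well.
\end{proof}

\section{A basis of the FRT-bialgebra}\label{sec:basis}

In this section $q$ is not exceptional. Let $\cpp$ be the set of partitions
$\mu$ whose column lengths $c_1\geq\dots\geq c_s$ satisfy $c_1+c_2\leq N$. They
label the irreducible representations of $O(N,\mc)$; let $d(\mu)$ be the
dimension. Put
\[X_\mu=X_{c_1}\otimes\dots\otimes X_{c_s},\quad
v_\mu=v_{c_1}\otimes\dots\otimes v_{c_s},\quad
\rho_\mu=\rho_{c_1}\cdots\rho_{c_s},\quad
\bar\mu=\sum_i\varpi_{c_i}.\]
The largest weight of $X_\mu$ is $\bar\mu$, and its weight space is $kv_\mu$.
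Give $X_\mu$ the product form, and set $W_\mu=\tu v_\mu$ and
$J_\mu=W_\mu^{\perp}$. Lemma~\ref{lem:simple} and (U3) show that
\begin{equation}\label{eq:lower}
\dim W_\mu\geq d(\mu).
\end{equation}
Indeed, $\dim W(\bar\mu)=d(\mu)$ unless $c_1=N/2$. In that case $Uv_\mu$ and
$U\chi v_\mu$ both have dimension $d(\mu)/2$, and they lie over different
summands of $X_{c_1}$.

Order $\cpp$ by $\bar\mu$, breaking ties by the size $|\mu|$. Let $\cpp_r$
consist of the $\mu$ with $|\mu|\leq r$ and $|\mu|\equiv r\pmod 2$. For
$\mu\in\cpp_r$ we regard $X_\mu$ as the $\caa_r$-comodule
$X_\mu\ddd^{(r-|\mu|)/2}$. Two members of $\cpp_r$ have the same weight only
when $N$ is even, and then $\chi$ acts on their vectors $v_\mu$ by opposite
signs. Define $\pi_\mu\in\bar S_r$ to be $1_{\bar\mu}$ if $c_1=N/2$, and
$1_{\bar\mu}(1\pm\chi)/2$ if $\chi v_\mu=\pm v_\mu$. These are pairwise
orthogonal symmetric idempotents. The idempotent $\pi_\mu$ projects $X_\mu$
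onto $kv_\mu$, and kills $X_\nu$ for $\nu<\mu$ in $\cpp_r$.

A {\it path} of length $r$ is a sequence
$p=(\emptyset=\mu^0,\mu^1,\dots,\mu^r)$ in $\cpp$ in which each step adds or
removes one box. We write $\mu(p)=\mu^r$. The classical rule for tensoring with
the vector representation (see \cite[8.6.2]{ks}) gives
\begin{equation}\label{eq:count}
\sum_pd(\mu(p))=N^r .
\end{equation}

Suppose that $\mu$ arises from $\lambda$ by one step, changing a column of
length $c\geq0$. Move the corresponding factor of $X_\mu$ to the right by the
braiding, apply Lemma~\ref{lem:step}, and put the columns back in order. The
reorderings preserve the lines of largest weight. So we obtain an injective
comodule map $\phi^\lambda_\mu:X_\mu\to X_\lambda\otimes V$ such that the
coefficient of $e_i$ in $\phi^\lambda_\mu(v_\mu)$ is a non-zero multiple of
$v_\lambda$, where $\ep_i=\bar\mu-\bar\lambda$. Let $p^-$ denote $p$ without
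its last step, and define injective comodule maps recursively by
\[\phi_p=(\phi_{p^-}\otimes1)\circ\phi^{\mu(p^-)}_{\mu(p)}:
X_{\mu(p)}\longrightarrow V^{\otimes r}.\]
Put $w_p=\phi_p(v_{\mu(p)})$.

\begin{lemma}\label{lem:independent}
The vectors $w_p$, as $p$ ranges over the paths of length $r$, are linearly
independent.
\end{lemma}

\begin{proof}
We use induction on $r$. Applying the idempotents $\pi_\mu$, it is enough to
consider a non-trivial relation $\sum_p\kappa_pw_p=0$ among paths with a common
endpoint $\mu$. Let $\nu$ be the largest of the weights $\overline{\mu(p^-)}$
with $\kappa_p\neq0$, and let $\ep_i=\bar\mu-\nu$. The coefficient of $e_i$ in
the last factor of $w_p$ is the image under $\phi_{p^-}$ of a vector of weight
$\nu$. It is zero if $\overline{\mu(p^-)}<\nu$, and it is a non-zero multiple
of $w_{p^-}$ if $\overline{\mu(p^-)}=\nu$. The paths $p^-$ are distinct, so we
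get a non-trivial relation among the $w_{p^-}$, a contradiction.
\end{proof}

For $\mu\in\cpp_r$ let $\caa_r^{\leq\mu}$ and $\caa_r^{<\mu}$ be the sums of
the spaces $C(X_\nu)\ddd^{(r-|\nu|)/2}$ over the $\nu\in\cpp_r$ with
$\nu\leq\mu$ and $\nu<\mu$ respectively. They are stable under transposition.
They exhaust $\caa_r$, because $X_{(r)}=V^{\otimes r}$.

\begin{lemma}\label{lem:kernel}
Let $|\mu|=r$. Then $J_\mu$ is a subcomodule of $X_\mu$ of codimension
$d(\mu)$, and $C(J_\mu)\subseteq\caa_r^{<\mu}$.
\end{lemma}

\begin{proof}
List the paths of length $r$ so that their endpoints weakly increase. Let $F_p$
be the sum of the images of the $\phi_{p'}$ with $p'$ strictly before $p$, and
put $J_p=\phi_p^{-1}(F_p)$. Write $\lambda=\mu(p)$. The space $\pi_\lambda F_p$
is spanned by the earlier $w_{p'}$ with endpoint $\lambda$. By
Lemma~\ref{lem:independent} it does not contain $w_p$, so $\pi_\lambda J_p=0$.
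For $x\in J_p$ and $s\in\bar S_r$ we get
$(sv_\lambda,x)=(v_\lambda,\pi_\lambda s^Tx)=0$. Thus
$J_p\subseteq J_\lambda$, and by \eqref{eq:lower} and \eqref{eq:count},
\[N^r\geq\sum_p{\rm codim}\,J_p\geq\sum_p{\rm codim}\,J_{\mu(p)}
\geq\sum_pd(\mu(p))=N^r .\]
So equality holds term by term. Now let $p$ be the first path ending at $\mu$.
Then $J_\mu=J_p$ is a subcomodule of codimension $d(\mu)$, and $\phi_p$ embeds
it in $F_p$. The latter is a sum of homomorphic images of comodules $X_\nu$
with $\nu<\mu$.
\end{proof}

For each $\mu$ choose $x_1,\dots,x_{d(\mu)}\in X_\mu$ giving a basis of
$X_\mu/J_\mu$. Let $c^\mu_{ab}\in\caa_{|\mu|}$ be the matrix coefficient
$s\mapsto(x_a,sx_b)$.

\begin{theorem}\label{thm:basis}
Suppose that $q$ is not exceptional, and that $q\neq-1$ if $N$ is odd. Then the
elements $c^\mu_{ab}\ddd^j$, with $\mu\in\cpp$, $1\leq a,b\leq d(\mu)$ and
$j\geq0$, form a basis of $\caa$. In particular, $\ddd$ is not a zero-divisor,
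and $\dim\caa_r=\sum_{\mu\in\cpp_r}d(\mu)^2$. Moreover, $\bar S_r=S_r$ for all
$r$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:kernel}, the coefficient $s\mapsto(x,sy)$ of $X_\mu$ lies in
$\caa_{|\mu|}^{<\mu}$ if $y\in J_\mu$. By transposition, the same is true if
$x\in J_\mu$. Multiplying by $\ddd^j$, where $r=|\mu|+2j$, we see that the
$c^\mu_{ab}\ddd^j$ span $\caa_r^{\leq\mu}$ modulo $\caa_r^{<\mu}$. So the
proposed basis spans $\caa$.

Now let $f\equiv\sum_{a,b}f_{ab}c^\mu_{ab}\ddd^j$ modulo $\caa_r^{<\mu}$. For
$s,s'\in\bar S_r$ we have
\begin{equation}\label{eq:evaluate}
f(s\pi_\mu s')=(v_\mu,v_\mu)^{-1}\sum_{a,b}f_{ab}\,
(x_a,sv_\mu)\,(s'^{\,T}v_\mu,x_b).
\end{equation}
The vectors $sv_\mu$ and $s'^{\,T}v_\mu$ range over $W_\mu$, which is dual to
$X_\mu/J_\mu$. So if \eqref{eq:evaluate} vanishes for all $s,s'$, then all
$f_{ab}$ are zero. Hence the proposed basis elements of degree $r$ are linearly
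independent even as functionals on $\bar S_r$. This proves all the assertions.
\end{proof}

\section{Cocommutative elements in the FRT-bialgebra}\label{sec:coc}

The relations in the next theorem are the two families in
\cite[Theorem 3.3 (iii)]{dl}, written as one.

\begin{theorem}\label{thm:main}
Suppose that $q$ is not exceptional. Then $\caa(O_q(N))\coc$ is the commutative
algebra with generators $\ddd,\rho_1,\dots,\rho_N$ and defining relations
\begin{equation}\label{eq:relations}
\rho_a\rho_b=\rho_{N-a}\rho_{N-b}\ddd^{a+b-N}
\qquad(a,b\leq N,\ a+b>N).
\end{equation}
The elements $\rho_\mu\ddd^j$, with $\mu\in\cpp$ and $j\geq0$, form a basis,
and restriction to $H$ is injective on this algebra.
\end{theorem}

\begin{proof}
The case of odd $N$ and $q=-1$ is in Appendix B. Otherwise let $\mu\in\cpp_r$
and $r=|\mu|+2j$. The element $\rho_\mu\ddd^j$ is the trace of $X_\mu\ddd^j$.
So it is cocommutative, lies in $\caa_r^{\leq\mu}$, takes the value $1$ at
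$\pi_\mu$, and vanishes at $\pi_\nu$ for $\nu>\mu$. Hence the restrictions of
these elements to $H$ are linearly independent.

Let $f\in\caa_r^{\leq\mu}$ be cocommutative. After subtracting a multiple of
$\rho_\mu\ddd^j$ we may assume that $f(\pi_\mu)=0$. For $s,s'\in S_r$, the
operator $\pi_\mu s's\pi_\mu$ acts on $X_\mu$ as a multiple of $\pi_\mu$, and
kills $X_\nu$ for $\nu<\mu$. Therefore
$f(s\pi_\mu s')=f(\pi_\mu s's\pi_\mu)=0$, and \eqref{eq:evaluate} gives
$f\in\caa_r^{<\mu}$. By induction on $\mu$, the $\rho_\mu\ddd^j$ span
$\caa\coc$.

Since restriction to $H$ is injective on $\caa\coc$, this algebra is
commutative, and \eqref{eq:relations} follows from \eqref{eq:classical}.
Replacing the left side of \eqref{eq:relations} by the right side lowers the
sum of the indices. So these relations rewrite any monomial into one in which
any two indices add up to at most $N$, that is, into a basis element. They are
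therefore a complete set of relations.
\end{proof}

The Hopf algebra $\coo(O_q(N))=\caa/(\ddd-1)$ is the direct sum of the direct
limits of the coalgebras $\caa_{2r}$ and $\caa_{2r+1}$ under multiplication by
$\ddd$. Taking cocommutative elements commutes with direct limits, so
$\coo(O_q(N))\coc=\caa\coc/(\ddd-1)$. Thus parts (iii) and (v) of
\cite[Theorem 2.4]{dl} also hold for all non-exceptional $q$.

\section{Cocommutative elements at exceptional parameters}\label{sec:exc}

Let $\cbb_r$ be the dual of $\bar S_r$. Then $\cbb=\bigoplus_r\cbb_r$ is a
quotient bialgebra of $\caa$, through which restriction to $H$ factors. By
Theorem~\ref{thm:basis}, $\cbb=\caa$ when $q$ is not exceptional.

For $f$ in $\caa_r$ or $\cbb_r$, put $f_\nu=(f(1_\nu),f(\chi1_\nu))\in k^2$.
The largest $\nu$ with $f_\nu\neq0$, if there is one, is called the
{\it leading weight} of $f$, and $f_\nu$ is then its {\it leading pair}. The
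leading weight of $\rho_c$ is $\varpi_c$. For odd $N$ its leading pair is
$(1,1)$. For even $N$ it is $(1,1)$, $(1,0)$ or $(1,-1)$, according as $c$ is
less than, equal to, or greater than $N/2$. In products of such elements the
leading weights add, and the leading pairs multiply componentwise. The argument
in the next lemma is standard.

\begin{lemma}\label{lem:trace}
For any $q$, a non-zero element $f\in\cbb_r\coc$ has non-zero restriction to
$H$. Its leading weight $\nu$ satisfies $\nu_1\geq\dots\geq\nu_l\geq0$.
\end{lemma}

\begin{proof}
Suppose that all $f_\nu$ vanish. We show by descending induction on $\nu$ that
$f$ vanishes on the ideal of $\bar S_r$ generated by $1_\nu$. As
$f(s1_\nu s')=f(1_\nu s's1_\nu)$, it is enough to consider the non-zero
elements $1_\nu yx\chi^a1_\nu$, with $x,y$ as in (U1). If $y\neq1$, such an
element lies in the ideal generated by some $1_\lambda$ with $\lambda>\nu$. If
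$y=1$, then $x$ has weight $\nu-\chi^a\nu$. This is zero or a multiple of the
difference of two simple roots, so $x=1$, and the value of $f$ is an entry of
$f_\nu$. Hence $f=0$.

Conjugating by $\chi$ and by the $T_\alpha$ of (U2) shows that $f(1_\nu)$ is
invariant under signed permutations of $\nu$. For even $N$, the value
$f(\chi1_\nu)=f(1_\nu\chi1_\nu)$ is zero unless $\nu_l=0$. Conjugating by
$T_{\alpha_1},\dots,T_{\alpha_{l-2}}$ and $T_{\alpha_{l-1}}T_{\alpha_l}$, which
commute with $\chi$, shows that it is invariant under signed permutations of
$\nu_1,\dots,\nu_{l-1}$. The second assertion follows.
\end{proof}

We begin with $m=2$. The first part of the next proposition is a consequence of
Hu's theorem \cite[Theorem 1.4]{hu}: over any commutative ring and for any unit
$q$, Lusztig's form of $U_q({\rm sp}_{2l})$ maps onto the commutant of the
Birman--Murakami--Wenzl algebra on $V^{\otimes r}$.

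\begin{proposition}\label{prop:symplectic}
\begin{itemize}
\item[(i)] For every $q$, the algebra $\caa(Sp_q(2l))\coc$ is a polynomial
algebra on generators of degrees $2,1,2,\dots,l$.
\item[(ii)] If $q^2=-1$, then $\caa(O_q(2l))=\caa(Sp_q(2l))$ as bialgebras.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Hu's theorem, the proof of Lemma~\ref{lem:trace}, with $\chi=1$, applies
to $\caa(Sp_q(2l))$. So restriction to the diagonal matrices in $H$ is
injective on cocommutative elements, and its image consists of Weyl group
invariants. The dominant weights of $V^{\otimes r}$ are the partitions $\nu$
with at most $l$ parts, $|\nu|\leq r$ and $|\nu|\equiv r\pmod 2$. For each of
them the Weyl character of $\nu$ occurs in the character of $V^{\otimes r}$, as
in the classical case. So the simple module with highest weight $\nu$ is a
composition factor, and its trace has leading weight $\nu$. The image therefore
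consists of all the invariants supported on the weights of $V^{\otimes r}$.
Comparing leading weights shows that the monomials of degree $r$ in
$\delta,\sigma_1,\dots,\sigma_l$ form a basis of this space.

(ii) Put $\epsilon_a=1$ for $a\leq l$ and $\epsilon_a=-1$ for $a>l$. The
symplectic $\hr$ is obtained from \eqref{eq:R} by multiplying the $a$th term of
the last sum by $\epsilon_a\epsilon_jq^{\epsilon_j-\epsilon_a}$; see
\cite[Section 3]{hu}. This factor is $1$ or $-q^{\pm2}$. So the two matrices
coincide when $q^2=-1$.
\end{proof}

From now on $q$ has order $2m$, where $2<m<N$ and $N=m+2n$. Then $q^4\neq1$,
so all the $\rho_c$ are cocommutative. The comodule in the next proof is an
instance of the quantum Frobenius twist. The point is to show that it is a
comodule over $\caa$, and not only a $U$-module.

\begin{proposition}\label{prop:frobenius}
The element $\varphi=\sum_{j\neq j'}(u^j_j)^m$ of $\caa$ is cocommutative.
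\end{proposition}

\begin{proof}
Let $Z\subseteq V^{\otimes m}$ be the intersection of the kernels of the
$\hr_i-q$. It is a subcomodule, and $Q=V^{\otimes m}/Z^{\perp}$ is the degree
$m$ component of the algebra with relations $\im(\hr-q)$. By \eqref{eq:R}, each
$e_j\otimes e_i$ with $j>i$ is the largest word of a relation. For odd $N$, so
is $e_{l+1}\otimes e_{l+1}$, since $q\neq1$. For even $N$, so is
$e_l\otimes e_{l'}$, since
\[(\hr-q)(q^2e_l\otimes e_{l'}+e_{l'}\otimes e_l)
=(q^{-1}-q^3)\,e_l\otimes e_{l'}+\mbox{smaller words}.\]
Thus $Q$ is spanned by the weakly increasing words which avoid one fixed
quadratic word. There are $\binom{N+m-1}{m}-\binom{N+m-3}{m-2}=d((m))$ of them.
On the other hand, $Z$ contains $Ue_1^{\otimes m}$, which has dimension
$d((m))$ by (U3). Hence $Z=Ue_1^{\otimes m}$.

For $j\neq j'$ let $\xi_j$ be the image of $e_j^{\otimes m}\in Z$ in $Q$. It is
a basis of the weight space $m\ep_j$ of $Q$. We claim that the span $L$ of the
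$\xi_j$ is stable under $U$. Let $G$ be $E_\alpha$ or $F_\alpha$. If $Ge_j=0$,
then the positive divided powers of $G$ kill $\xi_j$. Otherwise $Ge_j$ is a
multiple of some $e_i$ with $i\neq j,j'$. By \eqref{eq:R}, the weight space of
$Z$ containing $G(e_j^{\otimes m})$ is spanned by
\[w=\sum_{a=0}^{m-1}q^{\pm a}\,
e_j^{\otimes a}\otimes e_i\otimes e_j^{\otimes(m-1-a)},\]
where the sign is that of $i-j$. We have
$\langle w,w\rangle=\sum_aq^{\pm2a}=0$. So $w\in Z^{\perp}$, and $G\xi_j=0$.

Put $m_\alpha=m$ if $\alpha$ is long, and $m_\alpha=2m$ if $\alpha$ is short
(which occurs only for odd $N$). The quantum integers for $\alpha$ are non-zero
below $m_\alpha$, so $G^{(a)}\xi_j=0$ for $0<a<m_\alpha$. For $a=m_\alpha$ the
vector $G^{(a)}\xi_j$ has weight $s_\alpha(m\ep_j)$, so it lies in $L$. For
larger $a$ it is zero by weights. This proves the claim.

It follows that $L$ is the image of $Z$ in $Q$, so it is an $\caa$-comodule.
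The only word of length $m$ and weight $m\ep_j$ is $e_j^{\otimes m}$. Hence the
diagonal matrix coefficient of $L$ at $\xi_j$ is $(u^j_j)^m$, and the trace of
$L$ is $\varphi$.
\end{proof}

Let $\psi$ be the Newton polynomial in $\rho_1,\dots,\rho_m$ (with the factors
in any order) which restricts to the function ${\rm Tr}(h^m)$ on $H$. Put
\[g=\psi-\varphi\quad(N\mbox{ odd}),\qquad
g=\ddd^{m/2}-\psi+\varphi\quad(N\mbox{ even}).\]
Then $g\in\caa_m\coc$, and
\begin{equation}\label{eq:g}
g|_H=\sigma_N\delta^{-n}.
\end{equation}
Indeed, for odd $N$ both sides are the $m$th power of the middle diagonal
entry. For even $N$, the difference $\psi-\varphi$ vanishes on diagonal
matrices. On the other coset of $H$ it equals $2\delta^{m/2}$, since the
middle block has zero diagonal and eigenvalues $\pm\delta^{1/2}$. So $g$ has
leading weight $0$, and the same leading pair as $\rho_N$. Define
\[\theta_0=1,\qquad\theta_c=\rho_{n+c}\quad(0<c<m),\qquad\theta_m=g .\]

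\begin{theorem}\label{thm:exceptional}
Let $q$ have order $2m$, where $2<m<N$ and $N=m+2n$. Then the map
$\caa\coc\to\cbb\coc$ is surjective, and $\cbb\coc$ is the commutative algebra
with generators $\ddd,\rho_1,\dots,\rho_n,\theta_1,\dots,\theta_m$ and defining
relations
\begin{equation}\label{eq:relations-exc}
\theta_a\theta_b=\theta_{m-a}\theta_{m-b}\ddd^{a+b-m}
\qquad(a,b\leq m,\ a+b>m).
\end{equation}
As an ungraded algebra it is a polynomial ring in $n$ variables over
$\caa(O_q(m))\coc$.
\end{theorem}

\begin{proof}
We use primes for the objects attached to $O_q(m)$. Note that $q$ is not
exceptional for $m$. For $\mu\in\cpp'$ with column lengths $c_i$, put
$\theta_\mu=\prod_i\theta_{c_i}$. This element has leading weight
$(\bar\mu_1,\dots,\bar\mu_1,\bar\mu)$, with $\bar\mu_1$ placed in the first $n$
positions. Its degree is $n\bar\mu_1+|\mu|$, and its leading pair is that of
$\rho'_\mu$. We claim that the monomials
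\begin{equation}\label{eq:monomials}
\ddd^j\rho_1^{k_1}\cdots\rho_n^{k_n}\theta_\mu\qquad(\mu\in\cpp')
\end{equation}
form a basis of $\cbb\coc$. At most two of them share a degree and a leading
weight, and then their leading pairs are $(1,1)$ and $(1,-1)$. So they are
linearly independent.

Let $0\neq f\in\cbb_r\coc$ have leading weight $\nu=(\kappa,\lambda)$, where
$\kappa\in\mz^n$. By Lemma~\ref{lem:trace}, $\nu$ is a partition. Put
$r'=r-|\kappa|$. Let $M$ be the sum of the weight spaces of $V^{\otimes r}$
whose weights begin with $\kappa$. The algebra $\tu'$, attached to $\chi$ and
the last $\lfloor m/2\rfloor$ simple roots, acts on $V$ as on the direct sum of
$V'$ and $2n$ trivial modules. So $M$ is a direct sum of $\tu'$-modules
$(V')^{\otimes a}$ with $a\leq r'$ and $a\equiv r'\pmod 2$. Each of these
embeds in $(V')^{\otimes r'}$ by means of $\omega'$. Hence the action on $M$
factors through $\bar S'_{r'}$, which equals $S'_{r'}$ by
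Theorem~\ref{thm:basis}.

The projection onto $M$ lies in $\bar S_r$, so we obtain a (non-unital) algebra
homomorphism $S'_{r'}\to\bar S_r$. Composing it with $f$ gives a cocommutative
element of $\caa'_{r'}$, with leading weight $\lambda$ and leading pair
$f_\nu$. By Theorem~\ref{thm:main} for $O_q(m)$, the pair $f_\nu$ is a linear
combination of the leading pairs of those $\rho'_\mu$ with $\mu\in\cpp'_{r'}$
and $\bar\mu=\lambda$. For each such $\mu$, take $k_i=\nu_i-\nu_{i+1}$ and
$j=(r'-|\mu|)/2$ in \eqref{eq:monomials}. This monomial has degree $r$, leading
weight $\nu$, and the leading pair of $\rho'_\mu$. Subtracting a combination of
these monomials from $f$ leaves zero or lowers the leading weight. The claim
follows by induction.

The monomials \eqref{eq:monomials} come from $\caa\coc$, which gives the
surjectivity. By \eqref{eq:classical} and \eqref{eq:g}, we have
$\theta_{m-a}=g\theta_a\delta^{-a}$ and $g^2=\delta^m$ on $H$. So
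Lemma~\ref{lem:trace} shows that $\cbb\coc$ is commutative and that
\eqref{eq:relations-exc} holds. As before, these relations rewrite every
monomial into the form \eqref{eq:monomials}, so they are complete. The last
assertion follows by comparison with \eqref{eq:relations}.
\end{proof}

\begin{corollary}\label{cor:iff}
The algebra $\caa(O_q(N))\coc$ has the presentation of Domokos and Lenagan if
and only if $q$ is not exceptional. For exceptional $q$, even its Hilbert
series differs from the generic one.
\end{corollary}

\begin{proof}
The generic dimension in degree $r$ is $|\cpp_r|$, and Theorem~\ref{thm:main}
covers non-exceptional $q$. If $m=2$, then by
Proposition~\ref{prop:symplectic} the dimension in degree $r$ is the number of
$\mu\in\cpp_r$ with $c_1\leq l$. This is less than $|\cpp_r|$ for $r=l+1$. If
$m>2$, then $g$ and the $|\cpp_m|$ elements $\rho_\mu\ddd^j$ of degree $m$ are
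linearly independent, by their leading weights and pairs; here we use that the
column $(1^N)$ does not belong to $\cpp_m$. So the dimension in degree $m$
exceeds $|\cpp_m|$.
\end{proof}

\bigskip
\noindent{\bf Example.} There are no exceptional values for $N=3$, and for
$N=4$ they are the square roots of $-1$. For $N=5$ they are the primitive sixth
roots of unity. At such a value the element
$(u^1_1)^3+(u^2_2)^3+(u^4_4)^3+(u^5_5)^3$ is cocommutative, but it is not a
polynomial in $\ddd$ and the $\rho_c$. The algebra $\cbb\coc$ is generated by
$\ddd,\rho_1,\rho_2,\rho_3$ and the cubic element $g$, subject to
\[g^2=\ddd^3,\qquad g\rho_2=\rho_3\ddd,\qquad g\rho_3=\rho_2\ddd^2,\qquad
\rho_3^2=\rho_2^2\ddd .\]
In this algebra $\rho_4=g\rho_1$ and $\rho_5=g\ddd$.

\section{Appendix A}

This appendix contains the proof of Lemma~\ref{lem:simple}. The $U$-modules
$\Lambda^c$ and $\Lambda^{N-c}$ have the character of $W(\varpi_c)$ if
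$c<N/2$, and that of $W(\varpi_c)\oplus W(\chi\varpi_c)$ if $c=N/2$. In the
second case both highest weights are maximal for the dominance order, and
$\chi$ interchanges them. So it is enough to show that $W(\varpi_c)$ is simple
for $1\leq c\leq l$. We use induction on $N$, noting that $q$ is not
exceptional for $N-2$ either.

For $N=3$ the module $W(\varpi_1)$ is simple because
$q^{1/2}+q^{-1/2}\neq0$. For $N=4$ the weight $\varpi_1$ is minuscule, and
$W(\varpi_2)$ is a three-dimensional Weyl module of type $A_1$, which is simple
because $q+q^{-1}\neq0$.

Let $N\geq5$. Let $U'$ be the subalgebra of type ${\rm so}_{N-2}$ obtained by
omitting the first simple root, with vector representation $V'$. Decompose
$W=W(\varpi_c)$ according to the first coordinate of the weight. The part with
first coordinate $1$ has the character of the Weyl module $W'(\varpi_{c-1})$,
so it is a simple $U'$-module by induction. It contains the highest weight
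vector, so it does not meet the radical of $W$. The weights of the radical are
stable under the Weyl group, and have coordinates in $\{0,\pm1\}$. Hence the
radical has only the weight zero.

The part of $W$ with first coordinate $0$ has the character of
$\Lambda^c(V')\oplus\Lambda^{c-2}(V')$, or that of $\Lambda^{c-2}(V')$ if
$c=N/2$. Since $1\leq c\leq l<N-2$, the induction hypothesis shows that it has
no trivial composition factor unless $c=2$. So $W$ is simple for $c\neq2$.

For $c=2$ we have the quantum adjoint representation. By \cite{lu-adj}, its
zero weight space has a basis $t_\beta$ indexed by the simple roots, with
$E_\alpha t_\beta=[\,|\langle\beta^\vee,\alpha\rangle|\,]_\beta\,x_\alpha$,
where $x_\alpha$ is a basis vector of weight $\alpha$. The determinant of this
matrix of quantum integers is
\[(q+q^{-1})(q^{l-1}+q^{1-l})\quad(N=2l),\qquad
q^{l-1/2}+q^{1/2-l}\quad(N=2l+1).\]
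It is non-zero by \eqref{eq:regular}. Thus no non-zero vector of weight zero is
killed by all the $E_\alpha$, and the radical is zero.

\section{Appendix B}

Here we prove Theorem~\ref{thm:main} for $N=2l+1$ and $q=-1$, in characteristic
zero. Everything is defined over $\mq(\sqrt{-1})$, so we may take $k=\mc$. In
this case $\hr(e_i\otimes e_j)=(-1)^{(\ep_i,\ep_j)}e_j\otimes e_i$.

Put $\beta(\lambda,\nu)=(-1)^{\sum_{a<b}\lambda_a\nu_b}$, and rescale each word
$e_{i_1}\otimes\dots\otimes e_{i_r}$ by
$\prod_{a<b}\beta(\ep_{i_a},\ep_{i_b})$. This leaves the $\kk_i$ unchanged,
because $\beta$ is bimultiplicative and $\beta(\ep_i,-\ep_i)=1$. Since
\[(-1)^{(\lambda,\nu)}\beta(\lambda,\nu)\beta(\nu,\lambda)
=(-1)^{(\sum_a\lambda_a)(\sum_a\nu_a)},\]
it turns the $\hr_i$ into the signed flips of the superspace in which $e_{l+1}$
is even and the other $e_i$ are odd. The tensor $\omega$ is supersymmetric, as
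$q^{2\eta_a}=-1$ for $a\neq a'$. So the $\hr_i$ and $\kk_i$ become the usual
generators of the Brauer algebra acting on $(\mc^{1|2l})^{\otimes r}$.

By the first fundamental theorem \cite{lz}, these operators generate the full
endomorphism algebra over $OSp(1|2l)$. Finite dimensional representations of
${\rm osp}(1|2l)$ are completely reducible \cite{djh}, and the simple module
with highest weight $\lambda$ has the same character as the simple
${\rm so}_{2l+1}$-module with that highest weight \cite{rs}. Consequently $S_r$
is semisimple, and its simple modules have the characters of the irreducible
$O(N,\mc)$-modules labelled by $\cpp_r$. Their traces form a basis of
$\caa_r\coc$. So this space has dimension $|\cpp_r|$, and restriction to $H$ is
injective on it.

For odd $j$, the function $1+t^j$ has a simple zero at $t=-1$. Hence the
$\gamma_c$ are regular there, and so are the idempotents $a^{(c)}$, because
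$[c]!\neq0$. They specialize to comodule maps with kernel $I_c$, so the
$\rho_c$ are cocommutative. The elements $\rho_\mu\ddd^j$ of degree $r$ have
distinct leading weights, so they form a basis of $\caa_r\coc$. The last
paragraph of the proof of Theorem~\ref{thm:main} now applies without change.

\end{document}
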